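# The local limit theorem for critical branching with overlapping generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number $Z(t)$ of individuals alive in a critical Crump–Mode–Jagers process with finite offspring variance, finite mean generation length and finite mean life length. We show that $\mathrm P(Z(t)=k)$ obeys the exponential local limit law for $k$ of order $t$ if and only if the process is aperiodic. No other condition is imposed on the tails or on the dependence between births and life length, and in this generality the range of $k$ cannot be extended downwards. If the life length has a finite third moment, the law holds for all $k\to\infty$ with $k=O(t)$.

## 1 Introduction

We work with a population governed by three rules:

- at time 0 it consists of one newborn individual;
- an individual lives for a time $L>0$ and has $N$ children, born at its ages $0<\tau_1\le\dots\le\tau_N\le L$, the joint law of these variables being arbitrary;
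- the lives of different individuals are independent and identically distributed.

An individual born at time $u$ is alive during $[u,u+L)$. The number $Z(t)$ of individuals alive at time $t$ is the Crump–Mode–Jagers process, or *CMJ-process*, see [4]. It is a *Bellman–Harris process* if all births occur at age $L$ and $N$ is independent of $L$. If in addition $L\equiv1$, it is a Galton–Watson process.

Let $\mu(B):=\mathrm E\,\#\{j:\tau_j\in B\}$. We assume throughout that either $\mu$ is non-lattice, or $L$ and the $\tau_j$ are integers and $\mu$ has span one. Our moment conditions are
$$\mathrm E N=1,\quad 0<b:=\tfrac12\mathrm{Var}\,N<\infty,\quad a:=\mathrm E(\tau_1+\dots+\tau_N)<\infty,\quad \mathrm EL<\infty. \tag{1.1}$$
Put $m:=\mathrm EL/a$ and $\beta:=bm/a$. The subject of this paper is the relation
$$\mathrm P(Z(t)=k)\sim\frac{m}{\beta^2t^2}\,e^{-k/(\beta t)},\qquad t\to\infty. \tag{1.2}$$

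For the Galton–Watson process, Kesten, Ney and Spitzer [5] proved (1.2) for $k\to\infty$, $k=O(t)$, assuming $\mathrm E N^2\ln(N+1)<\infty$. Nagaev and Vakhtel [6] removed the logarithm. A version for varying environments was recently given in [14].

Local theorems for the Bellman–Harris process are due to Vatutin [13] and Topchii [10]. Topchii's theorem, as stated in [3, Lemma 1], requires a non-degenerate lattice life length and
$$\mathrm EN^2\ln(N+1)<\infty,\qquad \mathrm EL^3<\infty. \tag{1.3}$$
It is pointed out in [3] that the second condition cannot be replaced by $\mathrm EL<\infty$ in that theorem, because long-living individuals change the order of $\mathrm P(Z(t)=k)$ for small $k$. For the CMJ-process, survival asymptotics and integral limit theorems are available [1, 2, 7, 8, 11], but to our knowledge (1.2) has remained open.

Theorem 1 of Section 2 establishes (1.2) for $k$ of order $t$ under (1.1), which only says that the constants in (1.2) are defined. Theorem 2 covers $k=o(t)$ when $\mathrm EL^3<\infty$. They are proved in Sections 3 and 4, respectively.

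An example shows what has to be controlled in the general case. Let all births occur at death, and let $\mathrm P(L=N=t_i)=\epsilon_it_i^{-2}$, where $\sum\epsilon_i<\infty$ and the integers $t_i$ grow arbitrarily fast. This is compatible with (1.1). The founder's family alone then contributes $\epsilon_it_i^{-2}$ to $\mathrm P(Z(t_i)=t_i)$. So one family can put on a single value of $k$ a mass that is smaller than (1.2) only by an arbitrarily slowly decaying factor.

## 2 The main results

Call the process *aperiodic* if, for all sufficiently large $t$, neither $Z(t)$ nor $Z(t-)$ is concentrated on the multiples of an integer $d\ge2$.

**Theorem 1.** *For a CMJ-process satisfying (1.1), the convergence*
$$\sup_{k\ge1}\Big|k^2\,\mathrm P(Z(t)=k)-m\Big(\frac{k}{\beta t}\Big)^2e^{-k/(\beta t)}\Big|\to0,\qquad t\to\infty, \tag{2.1}$$
*holds if and only if the process is aperiodic. In that case (1.2) holds uniformly for $k/t$ in compact subsets of $(0,\infty)$.*

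**Theorem 2.** *For an aperiodic CMJ-process satisfying (1.1) and $\mathrm EL^3<\infty$, relation (1.2) holds whenever $k\to\infty$ and $k=O(t)$. Moreover, $\sup_{t>0,\,k\ge1}t^2\mathrm P(Z(t)=k)<\infty$.*

Two complements are proved in Section 3.5.

**(a)** A Bellman–Harris process satisfying (1.1) is aperiodic as soon as $L$ is non-degenerate.

**(b)** For any function $1\le k(t)=o(t)$, there is an aperiodic Bellman–Harris process satisfying (1.1) for which (1.2) does not hold uniformly over $k(t)\le k\le t$.

By (a), Theorem 1 removes both conditions (1.3) and the lattice assumption from Topchii's theorem when $k$ is of order $t$. Theorem 2 removes the logarithmic moment and the lattice assumption in the whole range $k\to\infty$, $k=O(t)$. It also contains the aperiodic case of [5, 6]. We do not treat the asymptotics for bounded $k$.

Theorem 1 holds even when Yaglom's theorem fails. For instance, if $t^2\mathrm P(L>t)$ has a positive limit, then a surviving population is of bounded size with non-vanishing probability [8, 12]. The limit density in (1.2) is unaffected.

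## 3 Proof of Theorem 1

If (2.1) holds, then for large $t$ both $Z(t)$ and $Z(t-)$ take two consecutive values with positive probability. So aperiodicity is necessary, and we assume it from now on. The letters $c,C$ denote positive constants depending only on the life law.

Put $g(s):=\mathrm P(L>s)$, $M(s):=\mathrm EZ(s)$ and $U:=\sum_{i\ge0}\mu^{*i}$. By (1.1) and the renewal theorem,
$$g(s)+\mu(s,\infty)=o(1/s),\quad U[s,s+1]\le C,\quad U[0,s]\sim s/a,\quad M=U*g\le C,\quad M(s)\to m.$$
The branching property reads
$$Z(s)=\chi+\sum\nolimits_{j=1}^NZ_j(s-\tau_j),\qquad \chi:=1_{\{L>s\}}, \tag{3.1}$$
where the $Z_j$ are independent copies of $Z$, vanishing at negative times. Whenever the founder's life is considered together with a time $s$, we write $f_j$ for $f(s-\tau_j)$.

We repeatedly use a *comparison principle*: a locally bounded function $f$ on a half-line that satisfies $f\le\mu*f^+$ is non-positive. This follows by iteration, since $\mu^{*i}[0,s]\to0$. It also applies to the nonlinear equations below, because for numbers in $[0,1]$,
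$$\prod(1-h_j)-\prod(1-f_j)\le\sum(f_j-h_j)^+.$$

### 3.1 Outline of the proof

We invert the second derivative of the characteristic function. Low frequencies are handled by an integral limit theorem. Such theorems are known, see [1, 7], and we include a short proof of the form we need. Let $q_\lambda(s):=1-\mathrm Ee^{-\lambda Z(s)}$.

**Lemma 1.** *As $t\to\infty$, we have $\mathrm EZ(t)^2\sim2m\beta t$ and $tq_{x/t}(t)\to mx/(1+\beta x)$, locally uniformly in $x\ge0$. The measures $t^{-1}\mathrm E(Z(t)^2;Z(t)/t\in du)$ converge weakly to $m\beta^{-2}u^2e^{-u/\beta}du$.*

**Lemma 2.** *For all $\lambda,t>0$, we have $q_\lambda(t)\le C\sqrt{\lambda/t}$.*

For $0<\theta\le\pi$, put
$$z:=e^{\mathrm i\theta},\quad \varphi(s):=\mathrm Ez^{Z(s)},\quad w:=|1-\varphi|,\quad \rho:=1-|\varphi|,\quad r:=1-|\varphi|^2.$$
Then $\rho\le r\le2\rho\le2w\le C\theta$. Primes denote derivatives in $\theta$. All constants are independent of $\theta$.

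**Lemma 3.** *There is $s_1\ge1$ with $\mathrm P(N=0,L\le s_1)>0$ such that, for $n:=\max(1/\theta,2s_1)$,*
$$\rho(s)\ge c\theta^2s\quad(s_1\le s\le n),\qquad \rho(s)\ge c/s\quad(s\ge n).$$

Note that $1\le\theta n\le C$. Given $s\ge n$, call child $j$ *early* if $s-\tau_j\ge n$, and *late* if $0\le s-\tau_j<n$. Let $Y$ be the number of late children. Define
$$W:=z^\chi\prod_j\varphi_j,\qquad W_0:=\prod_{j\text{ early}}\varphi_j,\qquad \Pi_j:=\prod_{i\text{ early},\,i\ne j}|\varphi_i|,$$
$$\sigma(s):=\mathrm E|1-W|^2,\qquad \zeta(s):=\mathrm EY.$$
By (3.1), $\varphi=\mathrm EW$, so $\sigma\ge w^2$. For functions on $[n,\infty)$, put
$$Tf(s):=\mathrm E\sum_{j\text{ early}}f_j\Pi_j,\qquad G:=\sum_{i\ge0}T^i,$$
and write $G(t,ds)$ for the kernel of $G$. Since $T$ is dominated by convolution with $\mu$, we have $T^if\to0$ pointwise for locally bounded $f$. Thus $f\le Tf+h$ implies $f\le Gh$.

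The next statements concern functions on $[n,\infty)$.

**Lemma 4.** *We have $r\ge Tr+c\sigma$, $\ G\sigma\le Cr$ and $\theta G\zeta\le Cr$. For $s,t\ge n$,*
$$G(t,[s,s+1])\le C\min(1,s\,r(t)). \tag{3.2}$$

**Lemma 5.** *We have $\theta g\le Cr\,(r+\theta Gg)$.*

**Lemma 6.** *We have $w\le Tw+\theta g+C\theta\zeta+\sigma$. If $w\le\Lambda r$ on $[n,t]$ for some $\Lambda\ge1$, then $\theta Gg\le C\Lambda^2r$ on $[n,t]$.*

**Proposition 1.** *We have $\theta Gg\le Cr$.*

**Proposition 2.** *For $t\ge n$ and $r=r(t)$,*
$$|\varphi''(t)|\le Cr\theta^{-2}+Cr^{1/2}\theta^{-3/2}+C\,\mathrm E\Big(N\sum\nolimits_j\min(1,r\tau_j)\Big).$$

Proposition 1 is the step that removes the tail conditions on $L$. It shows that long-living individuals cannot rotate $\varphi$ without reducing its modulus by a comparable amount. The last term in Proposition 2 accounts for large families such as those in the example of Section 1.

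### 3.2 Proof of the lemmas

*Proof of Lemma 1.* By (3.1), the function $\mathrm EZ(s)^2$ is the convolution of $U$ with
$$g+2\mathrm E\Big(\chi\sum M_j\Big)+\mathrm E\sum\nolimits_{i\ne j}M_iM_j.$$
This expression is bounded and tends to $2bm^2$. Hence $\mathrm EZ(t)^2\sim2m\beta t$ and $\mathrm EZ(s)^2\le C(s+1)$.

Fix $x>0$, and let $\lambda=x/t$ and $q=q_\lambda\le C\lambda$. Expanding the product in $q=\mathrm E(1-e^{-\lambda\chi}\prod(1-q_j))$ gives
$$q=(1-e^{-\lambda})M-U*\Psi,\qquad 0\le\Psi\le C\lambda^2,$$
where, uniformly in $s$,
$$\Psi(s)=\mathrm E\sum\nolimits_{i<j}q_iq_j+O\big(\lambda^2\mathrm E(N;L>s)\big)+o(\lambda^2).$$
The function $V(u):=mx/(1+\beta xu)$ solves $V(u)=mx-\frac ba\int_0^uV(v)^2dv$. For $u>0$, let
$$e(u):=\limsup_{t\to\infty,\ v\to u}|tq(tv)-V(u)|.$$
The function $e$ is bounded. By Fatou's lemma, the same upper limit of $|t^2\Psi(tv)-bV(u)^2|$ is at most a constant, depending on $x$, times $e(u)$. The measures $U(t\,dv)/t$ converge vaguely to $dv/a$. Fatou's lemma for converging measures now bounds $e(u)$ by a constant times $\int_0^ue$, so $e\equiv0$.

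The convergence is locally uniform in $x$ by monotonicity. By analyticity it may be differentiated twice:
$$t^{-1}\mathrm E\big(Z(t)^2e^{-xZ(t)/t}\big)\to2m\beta(1+\beta x)^{-3},\qquad x>0.$$
This also holds at $x=0$, which proves the weak convergence. ∎

The next two proofs use barriers for the nonlinear equation, in the manner of [11] and [8, Propositions 1 and 2]. Put
$$\mathcal Nf(s):=\mathrm E\Big(1-\prod\nolimits_{j:\,\tau_j\le s/2}(1-f_j)\Big).$$

*Proof of Lemma 2.* Since $q_\lambda\le C\lambda$,
$$q_\lambda(s)\le\mathcal Nq_\lambda(s)+\lambda g(s)+C\lambda\mu(s/2,\infty)\le\mathcal Nq_\lambda(s)+C\lambda/s.$$
Let $v(s):=\min(1,A\sqrt{\lambda/s})$ with $A$ large. Then $q_\lambda(s)\le v(s)$ if $s\le1/\lambda$ or $v(s)=1$. For the other values of $s$, use $v_j\le v(s)(1+\tau_j/s)$ for $\tau_j\le s/2$, together with $\mathrm E(1-v)^N\ge1-v+cv^2$. This gives
$$\mathcal Nv\le v-cv^2+av/s\le v-(cA^2-aA)\lambda/s\le v-C\lambda/s.$$
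The comparison principle yields $q_\lambda\le v$. ∎

*Proof of Lemma 3.* Take $s_1$ large. By Lemma 1, $\mathrm P(s\le Z(s)\le2s)\ge c/s$ for $s\ge s_1$. Also $\mathrm P(Z(s)=0)\ge\mathrm P(N=0,L\le s_1)>0$. With an independent copy $\tilde Z$ of $Z$, for $s_1\le s\le1/\theta$,
$$r(s)=\mathrm E\big(1-\cos\theta(Z(s)-\tilde Z(s))\big)\ge c\,\mathrm E(1-\cos\theta Z(s))\ge c\theta^2s.$$
If $n=2s_1$, then $(s,\theta)$ ranges over $[s_1,2s_1]\times[1/(2s_1),\pi]$. The law of $Z(s)$ is right-continuous with left limits in total variation. Aperiodicity and compactness therefore give $r\ge c$ on this rectangle. This proves the first bound.

Let $v(s):=\kappa/s$ with $\kappa$ small. Then $\rho\ge v$ on $[n/2,n]$. Since $|\varphi|\le\mathrm E\prod|\varphi_j|$, we have $\rho\ge\mathcal N\rho$. For $s\ge n$, with $s_1$ large and $\kappa$ small,
$$\mathcal Nv(s)\ge v(s)\Big(1-\mu(s/2,\infty)+s^{-1}\int_{[0,s/2]}u\,\mu(du)\Big)-2v(s)^2\mathrm EN^2\ge v(s).$$
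The comparison principle gives the second bound. ∎

*Proof of Lemma 4.* Write $|\varphi_j|=e^{-x_j}$. The inequality $\sinh\sum x_j\ge\sum\sinh x_j$, taken over the early children, says that
$$1-|W_0|^2\ge\sum_{j\text{ early}}r_j\Pi_j.$$
By continuity this remains true if some $\varphi_j$ vanish.

On the event $\{N=0,L\le s_1\}$ we have $W=1$. By the Cauchy–Schwarz inequality, $|\mathrm E(1-W)|^2\le(1-c)\sigma$. Consequently,
$$r=\mathrm E(1-|W|^2)+\sigma-|\mathrm E(1-W)|^2\ge Tr+c\sigma.$$
Iterating gives $G\sigma\le Cr$.

The function $f:=G1_{[s,s+1]}$ is bounded by $C$ and satisfies $f=Tf$ outside $[s,s+1]$. On this interval $f\le Csr$, by Lemma 3. Since $r\ge Tr$, the comparison principle extends this bound to $[n,\infty)$. This proves (3.2).

Finally, $G\zeta(t)=\mathrm E\sum_jG(t,I_j)$, where $I_j:=[\tau_j,\tau_j+n)\cap[n,\infty)$ has length $\min(\tau_j,n)$. By (3.2),
$$G(t,I_j)\le Cr(t)\,(\min(\tau_j,n)+1)(\tau_j+n)\le Cnr(t)(\tau_j+1).$$
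Hence $G\zeta\le Cnr$. ∎

*Proof of Lemma 5.* For $n\le t\le2n$, Lemma 3 gives $\theta g(t)\le Ct^{-2}\le Cr(t)^2$. Now let $t>2n$.

Let $T_0$ be the operator $T$ with the factors $\Pi_j$ omitted. Since $1-\Pi_j\le|1-W|$, for $0\le f\le1$ we have
$$(T_0-T)f\le\mathrm E(N|1-W|)\le C\sqrt\sigma.$$
By telescoping, the Cauchy–Schwarz inequality and Lemma 4,
$$T_0^i1-T^i1\le C\sum\nolimits_{l<i}T^l\sqrt\sigma\le C\sqrt{i\,G\sigma}\le C\sqrt{ir}.$$
By Markov's inequality and Lemma 3,
$$T_0^i1(t)=\mu^{*i}[0,t-n]\ge1-2ia/t\ge1-Cir(t).$$
So $T^i1(t)\ge1/2$ for $0\le i\le c/r(t)$, and $G1(t)\ge c/r(t)$. As $g$ is non-increasing, $Gg(t)\ge g(t)G1(t)\ge cg(t)/r(t)$. ∎

*Proof of Lemma 6.* All sums in this proof run over the early children. We have
$$|1-W|\le\sum w_j+\theta\chi+C\theta Y,\qquad \Pi_j\ge|W|\ge1-|1-W|.$$
Therefore
$$\sum w_j\Pi_j+\theta\chi+C\theta Y\ge|W|\,|1-W|\ge|1-W|-|1-W|^2.$$
Taking expectations proves the first claim.

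For the second claim, let $s\in[n,t]$ and $R:=\sum\rho_j$, so that $\sum w_j\le2\Lambda R$. We will use
$$\min(1,R)\le2(1-|W_0|)\le2|1-W|,\qquad \sum\rho_j\Pi_j\le1. \tag{3.3}$$
The second inequality holds because its left side is the probability of exactly one success in independent trials with success probabilities $\rho_j$.

Consider $|1-W_0-\sum(1-\varphi_j)\Pi_j|$. Telescoping the product $W_0$ bounds it by $2(\sum w_j)^2$, and (3.3) bounds it by $2+2\Lambda$. So it is at most $8\Lambda^2\min(1,R)^2$. Also $|1-W_0|\le2\Lambda\min(1,R)$. Now write
$$1-W=(1-W_0)+(1-z)\chi-(1-z)\chi(1-W_0)+(z^\chi W_0-W).$$
The last term has modulus at most $C\theta Y$. The term before it has modulus at most $\frac12|1-z|\chi+4|1-W_0|^2$, as one sees by distinguishing whether $|1-W_0|\le1/2$. Taking expectations and using (3.3), we obtain
$$1-\varphi=T(1-\varphi)+(1-z)g+e,\qquad |e|\le\tfrac12|1-z|g+C\theta\zeta+C\Lambda^2\sigma.$$
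Thus $1-\varphi=(1-z)Gg+Ge$ on $[n,t]$. By Lemma 4,
$$\tfrac12|1-z|\,Gg\le w+C\theta G\zeta+C\Lambda^2G\sigma\le C\Lambda^2r.$$
It remains to note that $|1-z|\ge2\theta/\pi$. ∎

### 3.3 Proof of the propositions

*Proof of Proposition 1.* None of the functions $w$, $r$ is monotone in time. We therefore examine the points where their ratio is nearly maximal, a device related to those of [9, Chapter 9.1] and [8, 12].

Put $h:=r+\theta G\zeta$. By Lemma 4,
$$r\le h\le Cr,\qquad h\ge Th+c\sigma+\theta\zeta.$$
Fix $t\ge n$ and let $\Lambda:=\sup_{[n,t]}w/h$, which is finite by Lemma 3. By Lemma 6, it suffices to bound $\Lambda$ by a constant independent of $t$ and $\theta$.

Suppose that $\Lambda$ is larger than a sufficiently large such constant. The function $F:=\Lambda h-w$ is non-negative on $[n,t]$. The first part of Lemma 6 gives
$$F\ge TF+(c\Lambda-1)\sigma-\theta g\ge\tfrac c2\Lambda w^2-\theta g.$$
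The second part of Lemma 6 and Lemma 5 give $\theta g\le C\Lambda^2h^2$ on $[n,t]$. At every point where $w\ge\Lambda h/2$, it follows that
$$F\ge(c\Lambda/8-C)\Lambda^2h^2\ge\Lambda^2h^2.$$
Hence, everywhere on $[n,t]$,
$$1-\frac{w}{\Lambda h}\ge\min\Big(\frac12,\Lambda h\Big)\ge\min\Big(\frac12,\frac ct\Big).$$
This contradicts the definition of $\Lambda$. ∎

*Proof of Proposition 2.* We have $|\varphi'|\le M\le C$ at all times. Differentiating $\varphi=\mathrm EW$ gives $|\varphi'|\le T|\varphi'|+g+C\zeta$ on $[n,\infty)$. By Proposition 1 and Lemma 4,
$$|\varphi'|\le Gg+CG\zeta\le C\rho/\theta\quad\text{on }[n,\infty). \tag{3.4}$$

Let $\Pi_j^*$ and $\Pi_{ij}^*$ be the products of $|\varphi_l|$ over all children other than $j$, and other than $i,j$, respectively. Then
$$|W''|\le\chi+2\chi\sum_j|\varphi_j'|\Pi_j^*+\sum_j|\varphi_j''|\Pi_j^*+\sum_{i\ne j}|\varphi_i'||\varphi_j'|\Pi_{ij}^*.$$
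We estimate the terms in groups.

- By (3.3) and (3.4), the first two terms are at most $C(\chi/\theta+Y)$.
- In the third term, the early children contribute at most $T|\varphi''|$ in expectation. The late children contribute at most $CnY$, since $|\varphi''(u)|\le\mathrm EZ(u)^2\le C(u+1)$.
- Pairs with one early and one late child contribute at most $CY/\theta$, again by (3.3) and (3.4).
- For pairs of early children, $\sum_{i\ne j}\rho_i\rho_j\Pi_{ij}^*$ is at most twice the probability of exactly two successes, hence at most $\min(2,R^2)$. So these pairs contribute at most $C\theta^{-2}|1-W|^2$.

It remains to treat pairs $i<j$ of late children. Fix $j$, put $u=s-\tau_j$, and suppose that $u\ge s_1$. By Lemma 3, every late child $i<j$ has $|\varphi_i|\le1-c\theta^2u$. If there are $l$ such children, then
$$\sum_{i<j,\ i\text{ late}}\Pi_{ij}^*\le l(1-c\theta^2u)^{l-1}\le C/(\theta^2u).$$
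This sum is also at most $N$, whatever the value of $u$. Define a non-increasing function on $[0,\infty)$ by
$$f_N(u):=\begin{cases}N,&0\le u<s_1,\\ \min(N,\theta^{-2}u^{-1}),&s_1\le u<n,\\ 0,&u\ge n.\end{cases}$$
The late pairs then contribute at most $C\omega(s)$ in expectation, where $\omega(s):=\mathrm E\sum_{j\text{ late}}f_N(s-\tau_j)$.

Altogether,
$$|\varphi''|\le T|\varphi''|+C\big(g/\theta+\zeta/\theta+\sigma/\theta^2+\omega\big).$$
By Proposition 1 and Lemma 4, this implies $|\varphi''|\le Cr\theta^{-2}+CG\omega$.

To bound $G\omega(t)$, write $r=r(t)$. By (3.2), each unit interval starting in $[\tau_j,\tau_j+n]$ has $G(t,\cdot)$-mass at most $Cnr+C\min(1,r\tau_j)$. The sum $\sum_{l\ge0}f_N(l)$ is at most $2nN$. Since $\min(N,\theta^{-2}l^{-1})\le\theta^{-1}\sqrt{N/l}$, it is also at most $C(N+\sqrt N\,\theta^{-3/2})$. Therefore
$$G\omega(t)\le Cn^2r\,\mathrm EN^2+C\,\mathrm E\Big(\big(N+\sqrt N\,\theta^{-3/2}\big)\sum\nolimits_j\min(1,r\tau_j)\Big).$$
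Finally, $\sum_j\min(1,r\tau_j)\le(rN\sum_j\tau_j)^{1/2}$, so
$$\mathrm E\Big(\sqrt N\sum\nolimits_j\min(1,r\tau_j)\Big)\le\sqrt{ra\,\mathrm EN^2}.\qquad∎$$

### 3.4 Proof of (2.1)

By Lemma 2,
$$r(t)\le2\,\mathrm E\min(2,\theta Z(t))\le Cq_\theta(t)\le C\sqrt{\theta/t}.$$
Let $A\ge1$ and $t\ge2s_1$. Then $t\ge n$ for all $\theta\in[A/t,\pi]$, and Proposition 2 yields
$$\int_{A/t}^\pi|\varphi''(t)|\,d\theta\le CA^{-1/2}+CA^{-1/4}+C\,\mathrm E\Big(N\sum\nolimits_j\min(1,\tau_j/\sqrt t)\Big). \tag{3.5}$$
The last term tends to zero as $t\to\infty$, by dominated convergence.

By Fourier inversion,
$$k^2\mathrm P(Z(t)=k)=\frac1{2\pi}\int_{-\pi t}^{\pi t}t^{-1}\mathrm E\big(Z(t)^2e^{\mathrm ixZ(t)/t}\big)\,e^{-\mathrm ixk/t}\,dx.$$
By Lemma 1, the factor in front of $e^{-\mathrm ixk/t}$ converges to $2m\beta(1-\mathrm i\beta x)^{-3}$ uniformly on $[-A,A]$. By (3.5) and symmetry, the convergence holds in $L^1(\mathbb R)$, the factor being set to zero for $|x|>\pi t$. The inverse transform of the limit is $m\beta^{-2}u^2e^{-u/\beta}$. Taking $u=k/t$ proves (2.1). ∎

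### 3.5 Proof of (a) and (b)

(a) Let $L',L_1,L_2,\dots$ be independent copies of $L$, and let $S_i:=L_1+\dots+L_i$. Take $l_1<l_2$ in the support of $L$. For large $t$ there is $i\ge2$ with $il_1<t<il_2$, so that $0<\mathrm P(S_i\le t)<1$. It follows that
$$\mathrm P(S_{i-1}+L'\le t<S_i)>0.$$
Indeed, otherwise the indicator of $\{S_i\le t\}$ would be almost surely unchanged by resampling any one summand, and hence constant.

With positive probability, therefore, the following happens. A line of descent has life lengths $L_1,\dots,L_i$, and its last member is alive at time $t$. The siblings of the last member die childless by time $t$. The siblings of each earlier member die childless no later than that member. On this event $Z(t)=1$. The same argument, with strict and weak inequalities interchanged, gives $\mathrm P(Z(t-)=1)>0$.

(b) Choose increasing integers $t_i$ with $k(t_i)\le16^{-i}t_i$. Put $\mathrm P(L=t_i+1)=2^{-i}/t_i$, and place the remaining mass at 1. Then $\mathrm EL<\infty$. Take any critical offspring law with finite positive variance.

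Let $t=t_i$, $k=k(t_i)$ and $\theta=(kt)^{-1/2}$. For large $i$ we have $t\ge n$, so Lemma 5 and Proposition 1 give
$$r(t)\ge c\sqrt{\theta g(t)}\ge c\,2^{i/2}/t.$$
On the other hand, by Lemma 2,
$$r(t)\le4\mathrm P(Z(t)\ge k)+C\theta k\,q_{1/k}(t)\le4\mathrm P(Z(t)\ge k)+C/t.$$
Thus $t\,\mathrm P(Z(t)\ge k)\to\infty$ along $t_i$. If (1.2) held uniformly between $k(t)$ and $t$, this quantity would be bounded, because $\mathrm P(Z(t)>t)\le C/t$. ∎

## 4 Proof of Theorem 2

Assume now that $\mathrm EL^3<\infty$. We use the following known result: under (1.1) and $t^2\mathrm P(L>t)\to0$,
$$Q(t):=\mathrm P(Z(t)>0)\sim\frac a{bt}=\frac m{\beta t}. \tag{4.1}$$
See [11, Corollary B] and, for discrete time, [8, Section 3].

As in [5], we compare $p_k(s):=\mathrm P(Z(s)=k)$ with increments of $Q$. Put
$$\Delta(s):=\big(Q(s)-Q(s+k)\big)/k.$$
Both $p_k$ and $\Delta$ nearly solve the same linear equation, and Theorem 1 determines their ratio when $s$ is of order $k$.

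### 4.1 Three lemmas

Write $\mathrm E_s(X):=\mathrm E(X;L\le s/2)$, and define
$$Hf(s):=\mathrm E_s\Big(1-\prod_j(1-f_j)\Big),\qquad Sf(s):=\mathrm E_s\sum_jf_j\prod_{i\ne j}(1-Q_i).$$
By (3.1), $0\le Q(s)-HQ(s)\le g(s/2)$. Expanding the product gives, for $0\le f\le Q$,
$$0\le HQ-H(Q-f)-Sf\le\mathrm E_s\Big(\sum\nolimits_jf_j\Big)^2. \tag{4.2}$$

**Lemma 7.** *As $k\to\infty$, we have $\Delta(s)\sim m/(\beta s(s+k))$ uniformly in $s\ge k$.*

*Proof.* Note that $g(s/2)=o(s^{-2})$ and $\mathrm E(N;L>s/2)=o(s^{-1})$. Expand the equation for $Q(u)$ to second order on the event $\{L\le s/2\}$. By (4.1) and dominated convergence, as $s\to\infty$,
$$\mathrm E_s\sum\nolimits_j\big(Q(u-\tau_j)-Q(u)\big)=(b+o(1))\,Q(u)^2, \tag{4.3}$$
uniformly in $u\in[s,2s]$.

The summands are non-negative. Taking $u=s$ and $\delta>0$ with $\mu(\delta,\infty)>0$, we get $Q(s-\delta)-Q(s)\le Cs^{-2}$. Hence $Q(u)-Q(u+v)\le C(v+1)s^{-2}$ for $u\ge s/2$ and $v\ge0$. For $\tau\le s/2$, it follows that
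$$\int_s^{s+k}\big(Q(u-\tau)-Q(u)\big)du=k\int_{s-\tau}^s\Delta(u)\,du=k\tau\Delta(s)+O\big(\tau\min(\tau+1,k)s^{-2}\big).$$
Since $\mathrm E\sum_j\tau_j\min(\tau_j+1,k)=o(k)$, integrating (4.3) over $[s,s+k]$ gives
$$(a+o(1))\,k\Delta(s)=(1+o(1))\frac{a^2}{b}\,\frac{k}{s(s+k)}.\qquad∎$$

Below, $A$ is a large number, and $k$ is large depending on $A$. The constants $c,C$ do not depend on $A$ unless we say so. For $s\ge Ak/2$, put
$$\epsilon(s):=ks^{-2}+\mathrm E(L^2;L>s/2),\qquad D(s):=\Delta(s)\int_{Ak/2}^s\epsilon(u)\,du.$$
The function $\epsilon$ is non-increasing. Since $\mathrm EL^3<\infty$, its integral over $[Ak/2,\infty)$ is at most $3/A$. In particular, $D\le3\Delta/A$. Note also that $g(s/2)+ks^{-4}\le4\epsilon(s)s^{-2}$.

**Lemma 8.** *For $s\ge Ak$, we have $|\Delta-S\Delta|\le C\epsilon s^{-2}$ and $D-SD\ge c\epsilon s^{-2}$.*

*Proof.* The shifted function $Q(\cdot+k)$ also differs from its image under $H$ by at most $g(s/2)$. So the first bound follows from (4.2) with $f=k\Delta$ and Lemma 7.

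For the second bound, monotonicity of $\epsilon$ gives
$$D_j\le\Delta_j\Big(\int_{Ak/2}^s\epsilon(u)\,du-\tau_j\epsilon(s)\Big).$$
Therefore
$$D-SD\ge\epsilon(s)\,\mathrm E_s\sum_j\tau_j\Delta_j\prod_{i\ne j}(1-Q_i)-CA^{-1}\epsilon(s)s^{-2}.$$
Here $\Delta_j\ge cs^{-2}$, and $\mathrm E_s\sum_j\tau_j\prod_{i\ne j}(1-Q_i)\to a$ as $s\to\infty$. The claim follows for large $A$. ∎

**Lemma 9.** *For all $s>0$ and $k\ge1$, we have $\mathrm P(0<Z(s)\le k)\le Ck/s^2$.*

*Proof.* It suffices to bound $Q-q_{1/k}=\mathrm E(e^{-Z/k};Z>0)$, and by monotonicity it suffices to do so for large $k$. By Lemma 1, (4.1) and Lemma 7,
$$Q-q_{1/k}\le C_1k\Delta\quad\text{on }[Ak/2,Ak],$$
where $C_1$ does not depend on $A$.

Put $h:=k(C_1\Delta+C_2D)$. Choose first $C_2$ and then $A$ large, so that $h\le2C_1k\Delta\le Q$ on $[Ak/2,\infty)$. By Lemma 8, these choices can be made so that for $s\ge Ak$,
$$h-Sh\ge k(cC_2-CC_1)\epsilon s^{-2}\ge\mathrm E_s\Big(\sum\nolimits_jh_j\Big)^2+g(s/2).$$
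By (4.2), this gives $Q-h\le H(Q-h)$ for $s\ge Ak$. We also have $q_{1/k}\ge Hq_{1/k}$. The comparison principle yields $Q-q_{1/k}\le h\le Ck/s^2$ for $s\ge Ak$.

Now fix $A$ and absorb it into the constant. For $s\le Ak$, we have $Q(s)\le C/s\le Ck/s^2$. ∎

### 4.2 Small populations

Put $B_k:=\max_{1\le l\le k}\sup_{s>0}s^2p_l(s)$, which is finite by Lemma 9.

On $\{L\le s/2\}$, the event $Z(s)=k$ with exactly one surviving daughter process has probability $Sp_k(s)$. Suppose instead that two daughter processes $i\ne j$ survive. Then $0<Z_j(s-\tau_j)\le k$, and given the other daughters, $Z_i(s-\tau_i)$ must take one prescribed value in $[1,k]$. By Lemma 9, for $s\ge Ak$,
$$|p_k-Sp_k|\le g(s/2)+CB_kks^{-4}\le C(1+B_k)\epsilon s^{-2}.$$

By Lemma 8, the function $f:=p_k-\Delta/\beta$ satisfies the same bound. By Theorem 1 and Lemma 7, $|f|\le C\Delta/A$ on $[Ak/2,Ak]$. Let
$$h:=C\Delta/A+C_3(1+B_k)D.$$
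If $C_3$ is a sufficiently large constant, Lemma 8 shows that $h-Sh\ge|f-Sf|$ for $s\ge Ak$. The comparison principle gives $|f|\le h$, and so
$$|p_k(s)-\Delta(s)/\beta|\le C(1+B_k)\,\Delta(s)/A,\qquad s\ge Ak. \tag{4.4}$$

By Theorem 1 and the bound $\mathrm EZ(s)^2\le C(s+1)$, the quantity $k^2p_k(s)$ is bounded uniformly in $k$ and $s$. Thus $s^2p_k(s)\le CA^2$ for $s\le Ak$. Fix a sufficiently large $A$ and combine this with (4.4). We obtain constants $C$ and $k_0$ such that
$$\sup_ss^2p_k(s)\le C+B_k/2,\qquad k\ge k_0.$$
Hence $B_k\le\max(B_{k_0},C+B_k/2)$, and the sequence $B_k$ is bounded. This is the second claim of Theorem 2.

Finally, let $k\to\infty$ with $k/t\to0$. Then (4.4) eventually applies at $s=t$ for every large $A$. By Lemma 7,
$$p_k(t)\sim\Delta(t)/\beta\sim m/(\beta t)^2,$$
which is (1.2). If $k/t$ tends to a positive limit, (1.2) follows from Theorem 1. The general case $k\to\infty$, $k=O(t)$ follows by passing to subsequences. ∎
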